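\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{challenge}{Challenge}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{problem}{Problem}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Adv}{\mathsf{Adv}}
\newcommand{\SC}{\mathsf{SC}}
\newcommand{\Sun}{\mathsf{Sun}}
\newcommand{\V}{\mathsf{V}}

\title{The Tradeoff Between Time and Signal for Detecting\\ an Arbitrary Planted Hypergraph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Yu, Zadik, and Zhang proved that signed star counts are optimal among constant-degree polynomials for detecting any graph planted in a dense random graph. Elimelech and Huleihel found the detection thresholds of every graph in the dense regime, and of many graphs in the sparse regime. These results do not treat hypergraphs, and they do not say how the threshold of a general planted structure moves when superpolynomial time is allowed.

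We determine the low-degree detection threshold of \emph{every} planted $r$-uniform hypergraph at \emph{every} degree, up to logarithmic factors. The host may be dense or sparse, provided that the planted and ambient edge probabilities are within a constant factor. The answer is an explicit quantity $\Lambda(s)$, which measures how much squared codegree a set of at most $s$ vertices can carry. If $\Lambda(s)\ge C\log n$, a test that scans $s$ vertices and sums over the others succeeds in time $n^{s+O(1)}$. If $\Lambda(s)=o(1)$, every polynomial whose monomials involve at most $s$ vertices fails. There are $r+1$ types of such tests, and none can be omitted.

At constant degree $D$ the characterization is exact. If any polynomial of degree $D$ strongly separates the two distributions, then so does the signed count of edges or of one of the $r-1$ sunflowers with $D$ petals.
\end{abstract}

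\noindent\textbf{Keywords:} Planted Subgraphs, Random Hypergraphs, Low-Degree Polynomials, Subexponential Algorithms.

\tableofcontents

\section{Introduction}

\subsection{Background}

\paragraph{Detecting a Planted Structure.}
A basic problem of high-dimensional statistics is to decide whether a random graph or hypergraph contains a hidden copy of a given structure. Its statistical side was formulated in general terms in \cite{ABDL10}. Its computational side has mostly been studied one structure at a time, for example for dense subgraphs \cite{HWX15} and dense subhypergraphs and subtensors \cite{LZ22,DMW23,FS26}. The standard restricted model of computation is that of low-degree polynomials \cite{HS17,Hop18,KWB22}. In this model, degree $D$ serves as a proxy for running time $\exp(\tilde\Theta(D))$.

\paragraph{Arbitrary Planted Graphs.}
Recent work asks for results that hold for all planted structures at once.

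\begin{theorem}[\cite{YZZ24}]\label{thm:yzz}
Fix $q\in(0,1)$ and plant a uniformly random copy of an arbitrary graph $H_n$ in $\mathbb G(n,q)$. Some constant-degree polynomial strongly separates this distribution from $\mathbb G(n,q)$ if and only if some signed star count does.
\end{theorem}

Bangachev and Bresler \cite{BB25} proved analogous statements for several families of stochastic block models. Elimelech and Huleihel \cite{EH25} allow the edges of $H_n$ to appear with a probability $p>q$. For fixed $p$ and $q$, they characterize the statistical threshold and the low-degree threshold for polynomial time. The characterization uses the number of edges, the maximum degree, and the maximum subgraph density of $H_n$. In the sparse regime, where $q=n^{-\alpha}$ and $p-q=\Theta(q)$, their bounds match for broad families of graphs but not for all graphs. Recovery of an arbitrary planted graph is studied in \cite{Hul26}.

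\paragraph{Beyond Polynomial Time.}
Between the statistical and the polynomial-time thresholds, additional time can compensate for a weaker signal. This tradeoff is known for particular signals, such as sparse PCA \cite{DKWB24,HSV20}, tensor PCA \cite{WEM19}, and sparse tensor PCA \cite{CdO21}. We are not aware of a result of this kind for arbitrary planted graphs. For arbitrary planted hypergraphs, we are not aware of a characterization even at constant degree. This leaves the following problem.

\begin{problem}\label{prob:main}
Given an arbitrary planted hypergraph, a dense or sparse host, and a degree $D$, determine how strong the signal must be for polynomials of degree $D$ to detect it. Find a test that matches this threshold.
\end{problem}

We solve Problem~\ref{prob:main}, up to logarithmic factors, whenever $p/q$ is bounded. This covers both the dense and the sparse regime of \cite{EH25}. For constant $D$ our solution loses no factors. The lower bounds are unconditional statements about polynomials. As usual, they are evidence of hardness for general algorithms and not a proof of it.

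\subsection{Patterns, Degrees, and Scan-Sum Tests}

\paragraph{Planted Patterns.}
Fix constants $r\ge2$ and $K\ge2$. All other parameters may depend on $n$. Edges are $r$-subsets of $[n]$.

\begin{definition}\label{def:model}
Let $0<q\le 1-1/K$ and $\sigma=\sqrt{q(1-q)}$. A \emph{pattern} assigns to every edge $e$ a probability $p_e$ with $q\le p_e\le Kq$. Its \emph{weights} are $w_e=(p_e-q)/\sigma$. We observe a hypergraph $G$ drawn from one of two distributions.
\begin{itemize}
\item Under $\QQ$, every edge is present independently with probability $q$.
\item Under $\PP$, a uniformly random permutation $\pi$ of $[n]$ is drawn. Each edge $\pi(e)$ is then present independently with probability $p_e$.
\end{itemize}
\end{definition}

The pattern is known to the tester and $\pi$ is not. Planting a hypergraph $H$ with edge probability $p$ corresponds to
\[
w=\sqrt\lambda\,\mathbf 1_{H},\qquad\text{where}\qquad \lambda=\frac{(p-q)^2}{q(1-q)}.
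\]

\paragraph{Degrees.}
For a set $J\subseteq[n]$ of size $j\le r$, put
\[
\deg(J)=\sum_{e\supseteq J}w_e,\qquad N_j=\binom{n-j}{r-j}.
\]
Thus $N_j$ is the number of edges containing $J$, and $\deg(J)^2/N_j$ is the signal-to-noise ratio of the degree of $J$ when its location is known. Write $|A|_+=\max(|A|,1)$. For $1\le s\le n$, define
\begin{equation}\label{eq:kappa}
\kappa_j(s)=\max_{A\subseteq[n],\,|A|\le s}\ \frac1{|A|_+}\sum_{J\in\binom Aj}\frac{\deg(J)^2}{N_j},
\qquad\qquad
\Lambda(s)=\max_{0\le j\le r}\kappa_j(s).
\end{equation}

\paragraph{Scan-Sum Tests.}
Let $G_e$ be the indicator of the edge $e$, and let $Y_e=(G_e-q)/\sigma$.

\begin{definition}\label{def:test}
Given $j$ and $A\subseteq[n]$, define for each injection $\varphi:A\to[n]$ the statistic
\[
T_\varphi=\sum_{J\in\binom Aj}\frac{\deg(J)}{N_j}\sum_{e\supseteq\varphi(J)}Y_e .
\]
The \emph{scan-sum test of type $j$} outputs $\PP$ if $\max_\varphi T_\varphi\ge\frac12\sum_{J\in\binom Aj}\deg(J)^2/N_j$.
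\end{definition}

Type $0$ is the edge count, type $1$ with $|A|=1$ is the maximum degree, and type $r$ searches for a copy of a part of the pattern. The types $2\le j\le r-1$ have no analogue for graphs. They search for $j$ vertices of each edge and sum over the remaining $r-j$.

\subsection{Our Results}

\subsubsection{Polynomials of Every Degree}

A polynomial in the variables $G_e$ has \emph{vertex-degree} at most $s$ if the edges in each of its monomials cover at most $s$ vertices. A polynomial of degree $D$ has vertex-degree at most $rD$, and every function of $G$ has vertex-degree at most $n$. Advantage and separation are recalled in Section~\ref{sec:ldp}.

\begin{theorem}[Threshold at Every Degree]\label{thm:main}
For every pattern, every $n\ge\max(r,3)$, and every $1\le s\le n$, the following hold.
\begin{enumerate}
\item \emph{Upper bound.} Suppose that $\Lambda(s)\ge 2^{r+7}K^2\log n$. Then a scan-sum test running in time $n^{s+O(r)}$ has total error probability at most $4/n$. Moreover, polynomials of degree $2\lceil s\log n\rceil$ have advantage at least $n/2$.
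\item \emph{Lower bound.} Suppose that
\[
\eta:=r^2\,3^r\exp\big(r\kappa_r(s)\big)\max_{0\le j<r}\kappa_j(s)<1 .
\]
Then polynomials of vertex-degree at most $s$ have advantage at most $(1-\eta)^{-1/2}$.
\end{enumerate}
In particular, if $\Lambda(s)=o(1)$, then no polynomial of vertex-degree at most $s$ weakly separates $\PP$ and $\QQ$.
\end{theorem}

Multiplying $w$ by $\sqrt t$ multiplies $\Lambda(s)$ by $t$. So for each $s$ the theorem locates the critical value of $\lambda$ within a logarithmic factor. For $s=n$, the lower bound applies to all tests.

For a hypergraph $H$, let $\mu_H(s)$ be the largest ratio of edges to vertices in a subhypergraph on at most $s$ vertices. For graphs the answer takes a simple form.

\begin{corollary}[Graphs]\label{cor:graphs}
Let $r=2$ and $w=\sqrt\lambda\,\mathbf 1_H$, where $H$ has $|H|$ edges and maximum degree $\Delta$. Up to a factor of at most $4$,
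\[
\Lambda(s)=\lambda\cdot\max\Big(\frac{|H|^2}{n^2},\ \frac{\Delta^2}{n},\ \mu_H(s)\Big).
\]
\end{corollary}

When the tests of type $j<r$ fail by a polynomial margin, the logarithmic gap shrinks to a constant.

\begin{corollary}[Smallest Dense Subhypergraph]\label{cor:dense}
Let $w=\sqrt\lambda\,\mathbf 1_H$ and fix $\varepsilon>0$. Suppose that $\kappa_j(s)\le n^{-\varepsilon}$ for all $j<r$. If $\lambda\mu_H(s)\le\frac{\varepsilon}{2r}\log n$, then no polynomial of vertex-degree at most $s$ weakly separates $\PP$ and $\QQ$. If $\lambda\mu_H(s)\ge2^{r+7}K^2\log n$, then detection is possible in time $n^{s+O(r)}$.
\end{corollary}

\subsubsection{Polynomials of Constant Degree}

For $1\le j\le r-1$, the \emph{sunflower} $\Sun_{j,t}$ consists of $t$ edges that share $j$ vertices and are otherwise disjoint. The \emph{signed count} of a hypergraph $S$ is
\[
\SC_S=\sum_{\varphi}\prod_{e\in S}Y_{\varphi(e)},
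\]
where the sum is over injections from the vertices of $S$ to $[n]$. Define the normalized degrees and their moments by
\begin{equation}\label{eq:moments}
x(J)=\frac{\deg(J)}{n^{(r-|J|)/2}},\qquad M_0=x(\emptyset),\qquad M_{j,t}=n^{-j/2}\sum_{|J|=j}x(J)^t .
\end{equation}

\begin{theorem}[Sunflowers Are Optimal]\label{thm:sun}
Fix $D\ge2$ and let $M=\max(M_0,M_{1,D},\dots,M_{r-1,D})$. For every sequence of patterns, the following are equivalent.
\begin{enumerate}
\item Some polynomial of degree at most $D$ strongly separates $\PP$ and $\QQ$.
\item The advantage of polynomials of degree at most $D$ tends to infinity.
\item $M\to\infty$.
\item The signed count of one of
\[
\text{edge},\quad \Sun_{1,D},\quad\dots,\quad\Sun_{r-1,D}
\]
strongly separates $\PP$ and $\QQ$. The choice may depend on $n$.
\end{enumerate}
\end{theorem}

For $r=2$, fixed $q$, and $p=1$, this is Theorem~\ref{thm:yzz}.

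\subsubsection{A Library of Examples}

Appendix~\ref{app:examples} works out the tradeoff for planted dense subhypergraphs. It also shows that no term can be dropped from $\Lambda$, and that for $D\ge r$ no statistic can be dropped from Theorem~\ref{thm:sun}.

\subsection{Implications and Interpretations of Theorem \ref{thm:main}}

\paragraph{What Additional Time Can Buy.}
Every pattern satisfies
\begin{equation}\label{eq:growth}
\Lambda(s)\le r\,s^{r-1}\Lambda(r)\qquad\text{for } s\ge r.
\end{equation}
Thus, up to logarithms, degree $s$ improves the detectable value of $\lambda$ by a factor of at most $s^{r-1}$ over polynomial-time tests. Planted dense subhypergraphs attain this bound. In particular, polynomial-time scan-sum tests match all polynomials of polylogarithmic degree, up to a polylogarithmic factor in $\lambda$.

\paragraph{Statistical-Computational Gaps.}
The statistical threshold is governed by $\Lambda(n)$ and the polynomial-time threshold by $\Lambda(r)$. Up to polylogarithmic factors, the width of the low-degree hard phase of a pattern is therefore $\Lambda(n)/\Lambda(r)$.

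\paragraph{The Value of Knowing the Pattern.}
Plant a random graph of density $\rho$ on $k\le n^{1/2-\varepsilon}$ vertices in $\mathbb G(n,1/2)$. If the tester sees the planted graph, the critical degree is $\tilde\Theta(\rho^{-1})$. If the tester knows only its distribution, the critical degree is $\tilde\Theta(\rho^{-2})$. Proposition~\ref{ex:known} gives the precise statement.

\subsection{Prior Techniques and Barriers}

\subsubsection{Removing Edges}

When the weights are nonnegative and bounded, deleting an edge from a shape can decrease its Fourier coefficient by at most a constant factor. One may therefore delete edges until every remaining edge has a private vertex. For graphs this leaves a union of stars, which is the mechanism behind \cite{YZZ24} and the nonnegative case of \cite{BB25}. For $r\ge3$, much more survives. Attaching a new private vertex to each edge of \emph{any} $(r-1)$-uniform hypergraph gives a shape from which nothing can be deleted.

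\begin{challenge}\label{ch:one}
For hypergraphs, edge removal does not end in a short list of shapes.
\end{challenge}

\subsubsection{Bounding One Shape at a Time}

The advantage is a sum over shapes. Bounding each term by the largest one loses a factor equal to the number of shapes. This is harmless at constant degree, but the number of shapes on $v$ vertices is superexponential in $v$. Some of this growth is real, since larger degree does help. The amount by which it helps depends on the pattern.

\begin{challenge}\label{ch:two}
At polynomially large degree, the bound must sum only over the shapes that the pattern contains, with their correct multiplicities.
\end{challenge}

\subsection{Our Key Ideas}

\subsubsection{Main Idea 1: Growing a Partial Matching}

The squared advantage is a weighted count of the common subhypergraphs of the pattern and a randomly permuted copy of it. We build these one edge at a time, without sorting them into shapes. Suppose that the edges chosen so far cover a set $A$, which is matched to $\varphi(A)$. The total weight of the choices for the next edge is at most a constant times
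\[
\sum_{j}\sum_{J\in\binom Aj}\frac{\deg(J)\deg(\varphi(J))}{N_j}.
\]
By Cauchy--Schwarz, this is $O(\Lambda(s)|A|_+)$. The factors $|A|_+$ multiply to about $m!$ over $m$ steps, and each set of $m$ edges is produced in $m!$ orders. What remains is a geometric series. The same sum with $\varphi$ equal to the identity is the signal-to-noise ratio of a scan-sum test, which is why the two bounds match. This resolves Challenge~\ref{ch:two}.

\subsubsection{Main Idea 2: Starting From the Heaviest Edge}

For Challenge~\ref{ch:one}, we compare an arbitrary connected shape with sunflowers in a single step. In each embedding of the shape, we mark the edge whose subsets have the largest normalized degree, and we expose that edge first. Every later edge then costs at most this degree. The resulting bound is a sum of sunflower moments.

\section{Preliminaries}

\subsection{Notation}

We identify a hypergraph $F$ with its set of edges and write $\V(F)$ for the set of vertices they cover. We put $w(F)=\prod_{e\in F}w_e$ and $Y^F=\prod_{e\in F}Y_e$. Logarithms are natural. The notation $\lesssim$ and $\asymp$ hides constants depending only on $r$ and $K$, and in Section~\ref{sec:sun} also on $D$.

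The assumptions of Definition~\ref{def:model} give
\begin{equation}\label{eq:bounds}
0\le w_e\le K^2\sigma\le K^2,\qquad \Var(Y_e\mid\pi)\le K^2,\qquad |Y_e-\E[Y_e\mid\pi]|\le1/\sigma .
\end{equation}
The last two bounds also hold under $\QQ$, without the conditioning.

The geometric mean of $n,n-1,\dots,n-v+1$ is at least $(n!)^{1/n}\ge n/3$. Hence
\begin{equation}\label{eq:falling}
(n)_v:=n(n-1)\cdots(n-v+1)\ge(n/3)^v\qquad\text{for all }0\le v\le n .
\end{equation}

\subsection{Testing via Low-Degree Polynomials}\label{sec:ldp}

A polynomial $f$ \emph{strongly separates} $\PP$ and $\QQ$ if
\[
|\E_\PP f-\E_\QQ f|=\omega\Big(\max(\Var_\PP f,\Var_\QQ f)^{1/2}\Big).
\]
It \emph{weakly separates} them if the same holds with $\Omega$ in place of $\omega$. In both cases we require $\E_\PP f\neq\E_\QQ f$. The \emph{advantage} of a linear space of polynomials containing the constants is
\[
\Adv=\sup_{f\ne0}\frac{\E_\PP f}{(\E_\QQ f^2)^{1/2}} .
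\]

The functions $Y^F$ are orthonormal under $\QQ$. Polynomials of degree at most $D$ are spanned by those with $|F|\le D$. Polynomials of vertex-degree at most $s$ are spanned by those with $|\V(F)|\le s$. In either case, summing over the relevant $F$,
\begin{equation}\label{eq:adv}
\Adv^2=\sum_F\big(\E_\PP Y^F\big)^2,\qquad\qquad
|\E_\PP f-\E_\QQ f|\le\sqrt{\Adv^2-1}\,\sqrt{\Var_\QQ f}.
\end{equation}
So strong separation requires $\Adv\to\infty$, and $\Adv\to1$ rules out weak separation. For $s=n$, the quantity $\Adv^2-1$ is the $\chi^2$-divergence of $\PP$ from $\QQ$.

\subsection{Two Simple Facts}

The first is the usual expression of the advantage through the overlap of two independent signals; see \cite{KWB22}.

\begin{proposition}\label{prop:overlap}
Let $\tau$ be a uniformly random permutation of $[n]$. The squared advantage of polynomials of vertex-degree at most $s$ equals
\[
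\sum_{F:\,|\V(F)|\le s}w(F)\,\E\, w(\tau F).
\]
\end{proposition}

\begin{proof}
Given $\pi$, the edges are independent, so $\E_\PP Y^F=\E\,w(\pi^{-1}F)$. Write the square of this as an expectation over independent permutations $\pi,\pi'$, and sum over $F$. Now substitute $\pi F$ for $F$ and put $\tau=\pi'^{-1}\pi$.
\end{proof}

The second is a moment form of Bernstein's inequality.

\begin{lemma}\label{lem:bernstein}
Let $X$ be a sum of independent centered variables, each at most $B$ in absolute value, with $\Var X\le B\Sigma$. For every even $k$ with $2\le k\le\Sigma/B$,
\[
\E X^k\le2(kB\Sigma)^{k/2}.
\]
\end{lemma}

\begin{proof}
Let $\theta=\sqrt{k/(B\Sigma)}$, so that $\theta\le1/B$. Since $\exp(y)\le1+y+y^2$ for $|y|\le1$,
\[
\E\exp(\pm\theta X)\le\exp(\theta^2\Var X)\le\exp(k).
\]
For all real $y$ we have $y^k\le(k/\theta)^k\exp(\theta|y|-k)$. Therefore $\E X^k\le2(k/\theta)^k=2(kB\Sigma)^{k/2}$.
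\end{proof}

\section{Proofs of Main Results}

\subsection{The Lower Bound}

We prove part 2 of Theorem~\ref{thm:main}. Throughout, write $\kappa=\max_{j<r}\kappa_j(s)$.

If $|A|\le s$ and $\varphi:A\to[n]$ is injective, then $A$ and $\varphi(A)$ are both admissible in \eqref{eq:kappa}. Cauchy--Schwarz thus gives, for every $0\le j\le r$,
\begin{equation}\label{eq:cs}
\sum_{J\in\binom Aj}\frac{\deg(J)\deg(\varphi(J))}{N_j}\le\kappa_j(s)\,|A|_+ .
\end{equation}

\subsubsection{Step 1: Summing over edges that add no vertices.}

Call a hypergraph \emph{irredundant} if each of its edges has a vertex that lies in no other edge. Every nonempty $F$ contains an irredundant $F_0$ with $\V(F_0)=\V(F)$: take a minimal set of edges of $F$ that covers $\V(F)$. This is the edge-removal step of \cite{YZZ24}. Here we keep track of the total weight of all $F$ that reduce to $F_0$.

Fix $\tau$ and an irredundant $F_0$ with $m$ edges. Let $A=\V(F_0)$, and suppose that $|A|\le s$. By \eqref{eq:cs} with $j=r$,
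\begin{align*}
\sum_{F\supseteq F_0,\ \V(F)=A}w(F)w(\tau F)
&\le w(F_0)w(\tau F_0)\prod_{e\subseteq A}\big(1+w_ew_{\tau(e)}\big)\\
&\le w(F_0)w(\tau F_0)\exp\big(\kappa_r(s)|A|\big).
\end{align*}
Since $|A|\le rm$, Proposition~\ref{prop:overlap} yields
\begin{equation}\label{eq:step1}
\Adv^2\le1+\sum_{m\ge1}\exp\big(rm\,\kappa_r(s)\big)\,I_m,
\qquad
I_m:=\sum_{\substack{F_0\text{ irredundant}\\|F_0|=m,\ |\V(F_0)|\le s}}w(F_0)\,\E\,w(\tau F_0).
\end{equation}

\subsubsection{Step 2: Passing to ordered sequences.}

Call a sequence of edges $(e_1,\dots,e_m)$ \emph{growing} if each $e_i$ has a vertex outside $e_1\cup\dots\cup e_{i-1}$, and the union $A_m=e_1\cup\dots\cup e_m$ has at most $s$ vertices. Define $Z_0=1$ and
\[
Z_m=\sum_{(e_1,\dots,e_m)\text{ growing}}\ \ \sum_{\varphi:A_m\to[n]\text{ injective}}\Big(\frac3n\Big)^{|A_m|}\prod_{i=1}^mw_{e_i}w_{\varphi(e_i)} .
\]
Each of the $m!$ orderings of a hypergraph $F_0$ counted in $I_m$ is growing. By \eqref{eq:falling}, the restriction of $\tau$ to $A_m$ equals a given injection with probability at most $(3/n)^{|A_m|}$. Hence
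\begin{equation}\label{eq:step2}
I_m\le Z_m/m!\,.
\end{equation}

\subsubsection{Step 3: Adding one edge.}

\begin{lemma}\label{lem:oneedge}
For every $m\ge1$, we have $Z_m\le r^2\,3^r\kappa\, m\cdot Z_{m-1}$.
\end{lemma}

\begin{proof}
A prefix of a growing sequence is growing. Fix $e_1,\dots,e_{m-1}$, their union $A$, and the restriction of $\varphi$ to $A$. We bound the sum over the last edge $e$ and the extension of $\varphi$ to $e$.

Let $J=e\cap A$ and $j=|J|$. Then $j\le r-1$, because the sequence is growing. The edge $\varphi(e)$ contains $\varphi(J)$, and each such edge arises from at most $(r-j)!$ extensions. So, for fixed $e$, the sum of $(3/n)^{r-j}w_{\varphi(e)}$ over all extensions is at most
\[
\Big(\frac3n\Big)^{r-j}(r-j)!\,\deg(\varphi(J))\le3^r\,\frac{\deg(\varphi(J))}{N_j}.
\]
Here we used $N_j\le n^{r-j}/(r-j)!$. The sum of $w_e$ over the edges with $e\cap A=J$ is at most $\deg(J)$. By \eqref{eq:cs}, the last edge therefore contributes a factor of at most
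\[
3^r\sum_{j=0}^{r-1}\sum_{J\in\binom Aj}\frac{\deg(J)\deg(\varphi(J))}{N_j}\le3^r\,r\kappa\,|A|_+ .
\]
Finally, $|A|_+\le rm$.
\end{proof}

By Lemma~\ref{lem:oneedge} and induction, $Z_m\le m!\,(r^23^r\kappa)^m$. Substituting this into \eqref{eq:step2} and \eqref{eq:step1} gives
\[
\Adv^2\le1+\sum_{m\ge1}\eta^m=\frac1{1-\eta}.
\]
If $\Lambda(s)=o(1)$, then $\eta\to0$, and \eqref{eq:adv} rules out weak separation. \qed

\begin{remark}
This proof does not use the assumption $p_e\le Kq$. It also applies to signed weights once $w$ is replaced by $|w|$, by the comparison with a nonnegative model used in \cite{BB25}. In these wider settings the bound need not be tight.
\end{remark}

\subsection{The Upper Bound}

We prove part 1 of Theorem~\ref{thm:main}. Choose $j$ and $A$ attaining $\Lambda(s)$, and put
\[
a=|A|_+,\qquad B=2^rK^2,\qquad \Sigma=\sum_{J\in\binom Aj}\frac{\deg(J)^2}{N_j},\qquad m=\lceil a\log n\rceil .
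\]
By assumption, $\Sigma\ge128\,Ba\log n$. Since $m\le2a\log n$, we have
\begin{equation}\label{eq:mB}
4mB\le\Sigma/16 .
\end{equation}

\subsubsection{Step 1: Moments of a single statistic.}

For an edge $e$, let
\[
u_e=\sum_{J\subseteq e\cap A,\ |J|=j}\frac{\deg(J)}{N_j}.
\]
If $\tilde\varphi$ is any permutation of $[n]$ that extends $\varphi$, then $T_\varphi=\sum_eu_eY_{\tilde\varphi(e)}$.

The sum defining $u_e$ has at most $2^r$ terms, each at most $\max_e w_e$, and each $J$ lies in exactly $N_j$ edges. Using \eqref{eq:bounds} and Cauchy--Schwarz, we obtain
\[
\sum_eu_ew_e=\Sigma,\qquad\quad\sum_eu_e^2\le2^r\Sigma,\qquad\quad 0\le u_e\le B\sigma .
\]

Let $X$ be either of the following two random variables:
\begin{itemize}
\item $T_\varphi$ under $\QQ$, for any fixed $\varphi$;
\item $T_{\pi|_A}-\Sigma$ under $\PP$, conditioned on $\pi$.
\end{itemize}
In both cases $X$ is a sum of independent centered variables. By \eqref{eq:bounds}, they are bounded by $B$ and their total variance is at most $B\Sigma$. Lemma~\ref{lem:bernstein} with $k=4m$, together with \eqref{eq:mB}, gives
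\begin{equation}\label{eq:moment}
\E X^{4m}\le2(\Sigma/4)^{4m}.
\end{equation}

\subsubsection{Step 2: The test.}

By Markov's inequality,
\[
\Pr\big[|X|\ge\Sigma/2\big]\le2\cdot16^{-m}\le2n^{-2a}.
\]
There are at most $n^a$ injections $\varphi$. So under $\QQ$, the test of Definition~\ref{def:test} errs with probability at most $2n^{-a}$. Under $\PP$ it errs only if $T_{\pi|_A}<\Sigma/2$, which has probability at most $2n^{-2a}$. The total is at most $4/n$. Finding $j$ and $A$ by enumeration and evaluating every $T_\varphi$ takes time $n^{s+O(r)}$.

\subsubsection{Step 3: The advantage.}

The polynomial $f=\sum_\varphi T_\varphi^{2m}$ has degree at most $2\lceil s\log n\rceil$. Keep only the term $\varphi=\pi|_A$ and apply Jensen's inequality to get $\E_\PP f\ge\Sigma^{2m}$. By the triangle inequality in $L^2(\QQ)$ and \eqref{eq:moment},
\[
(\E_\QQ f^2)^{1/2}\le\sqrt2\,n^a(\Sigma/4)^{2m}.
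\]
The advantage is therefore at least $16^m/(\sqrt2\,n^a)\ge n/2$. This completes the proof of Theorem~\ref{thm:main}. \qed

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{cor:graphs}]
Directly from \eqref{eq:kappa},
\[
\kappa_0(s)=\frac{\lambda|H|^2}{\binom n2},\qquad\kappa_1(s)=\frac{\lambda\Delta^2}{n-1},\qquad\kappa_2(s)=\lambda\mu_H(s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dense}]
We have $\kappa_r(s)=\lambda\mu_H(s)$. In the first case, $\eta\le r^23^rn^{-\varepsilon/2}\to0$, so part 2 of Theorem~\ref{thm:main} applies. In the second case, part 1 applies.
\end{proof}

\begin{proof}[Proof of \eqref{eq:growth}]
The term $\kappa_0$ does not depend on $s$. For $j\ge1$, let $m_j=\max_{|J|=j}\deg(J)^2/N_j$. A set $A$ has at most $|A|^j$ subsets of size $j$, so $\kappa_j(s)\le s^{j-1}m_j$. Taking $A$ to be a maximizing $J$ gives $\kappa_j(r)\ge m_j/j$.
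\end{proof}

\section{Comparison Inequalities and Sunflowers}\label{sec:sun}

In this section $D\ge2$ is fixed. For a hypergraph $S$ on $v$ vertices, none of them isolated, define
\[
R(S)=n^{-v/2}\sum_{\varphi:\V(S)\to[n]\text{ injective}}\ \prod_{e\in S}w_{\varphi(e)},\qquad\qquad R(\emptyset)=1 .
\]
Then $\E_\QQ\SC_S=0$ and $\E_\PP\SC_S=n^{v/2}R(S)$ for nonempty $S$. We use the same definition of $R(S)$ when $S$ has repeated edges.

\subsection{Comparing Any Shape With Sunflowers}

\begin{lemma}\label{lem:heavy}
Let $S$ be a connected $r$-uniform hypergraph with $m\ge1$ edges, possibly repeated. Then
\[
R(S)\le m\,(r!)^m\sum_{j=1}^rM_{j,m}.
\]
\end{lemma}

\begin{proof}
For an edge $e\subseteq[n]$, let $L(e)=\max_{\emptyset\ne J\subseteq e}x(J)$. For every injection $\varphi$, some edge $f\in S$ maximizes $L(\varphi(f))$. We bound the contribution of each of the $m$ choices of $f$ separately.

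Order the edges of $S$, starting from $f$, so that each later edge meets the union of the earlier ones. Fix the image $e=\varphi(f)$, which arises from $r!$ maps on $f$. We sum over the rest of $\varphi$ one edge at a time, subject to $L(\varphi(g))\le L(e)$ for all $g\in S$.

Consider an edge $g$, and let $J\neq\emptyset$ be the image of those of its vertices that have already been mapped. If any extension to $g$ satisfies the constraint, then $x(J)\le L(e)$. So the sum of $w_{\varphi(g)}$ over these extensions is at most
\[
r!\deg(J)\le r!\,L(e)\,n^{(r-|J|)/2}.
\]
This includes the case $|J|=r$, in which $g$ has no new vertices. The numbers $r-|J|$ add up to $v-r$ over the $m-1$ later edges. Hence
\[
R(S)\le m\,(r!)^m\,n^{-r/2}\sum_ew_eL(e)^{m-1}.
\]
Finally,
\[
n^{-r/2}\sum_ew_eL(e)^{m-1}\le n^{-r/2}\sum_{1\le|J|\le r}\deg(J)\,x(J)^{m-1}=\sum_{j=1}^rM_{j,m}.\qedhere
\]
\end{proof}

From \eqref{eq:moments} we have $M_{j,1}=\binom rjM_0$, and \eqref{eq:bounds} gives $M_{r,t}\lesssim M_0$ for $1\le t\le D$. For $j<r$ and $1\le t\le D$, H\"older's inequality gives
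\begin{equation}\label{eq:holder}
M_{j,t}\le M_{j,1}^{\frac{D-t}{D-1}}M_{j,D}^{\frac{t-1}{D-1}} .
\end{equation}
Combining these facts with Lemma~\ref{lem:heavy} yields the following.

\begin{corollary}\label{cor:shapes}
If $S$ is connected and has between $1$ and $D$ edges, possibly repeated, then $R(S)\lesssim M$.
\end{corollary}

\subsection{The Variance of a Signed Count}

\begin{lemma}\label{lem:variance}
Let $S$ be a nonempty hypergraph with $v$ vertices and at most $D$ edges, none repeated. Then
\[
\Var_\QQ\SC_S\lesssim n^v\qquad\text{and}\qquad\Var_\PP\SC_S\lesssim n^v\sum_{S'\subsetneq S}R(S')^2,
\]
where $S'$ ranges over the proper subsets of the edges of $S$.
\end{lemma}

\begin{proof}
The first bound is the second one for the pattern $w=0$. For the second, note that $\SC_S$ is invariant under permutations of $[n]$, so we may take $\pi$ to be the identity. Write $Y_e=w_e+\xi_e$, where the $\xi_e$ are independent, centered, and of variance at most $K^2$. Expanding the products,
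\[
\SC_S-\E_\PP\SC_S=\sum_{\emptyset\ne F\subseteq S}X_F,
\qquad
X_F=\sum_\varphi\ \prod_{e\in S\setminus F}w_{\varphi(e)}\prod_{e\in F}\xi_{\varphi(e)} .
\]
There are $O(1)$ choices of $F$, so it suffices to bound each $\E X_F^2$.

Fix $F$. Let $S'=S\setminus F$ and $U=\V(F)\cap\V(S')$. For a map $b:U\to[n]$, let $h(b)$ be the sum of $\prod_{e\in S'}w_{\varphi(e)}$ over the injections $\varphi:\V(S')\to[n]$ that extend $b$. Group the terms of $X_F$ according to $\psi=\varphi|_{\V(F)}$. The coefficient of $\prod_{e\in F}\xi_{\psi(e)}$ obtained in this way lies between $0$ and $h(\psi|_U)$.

Distinct monomials in the $\xi_e$ are orthogonal, and each arises from at most $v!$ maps $\psi$. Also $|\V(F)\setminus U|=v-|\V(S')|$. Since $h\ge0$,
\[
\E X_F^2\lesssim n^{v-|\V(S')|}\sum_bh(b)^2\le n^{v-|\V(S')|}\Big(\sum_bh(b)\Big)^2=n^vR(S')^2 .\qedhere
\]
\end{proof}

\subsection{Testing With Sunflowers}

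As in \cite{YZZ24,BB25}, we control the variance under $\PP$ by testing with a statistic that is nearly the best one in its family.

\begin{proof}[Proof of Theorem~\ref{thm:sun}]
The implication $4\Rightarrow1$ is immediate, and $1\Rightarrow2$ follows from \eqref{eq:adv}.

\paragraph{Proof of $2\Rightarrow3$.}
A shape $S$ on $v$ vertices has at most $(n)_v$ copies $F$ in $[n]$, and each satisfies $\E_\PP Y^F=n^{v/2}R(S)/(n)_v$. By \eqref{eq:falling}, these copies contribute at most $3^vR(S)^2$ to $\Adv^2$. The quantity $R(S)$ is at most the product of $R$ over the connected components of $S$. There are $O(1)$ shapes with at most $D$ edges, so Corollary~\ref{cor:shapes} gives $\Adv\lesssim(1+M)^D$.

\paragraph{Proof of $3\Rightarrow4$.}
By Lemma~\ref{lem:variance}, it suffices to choose $S$ from the list so that $R(S')=o(R(S))$ for every $S'\subsetneq S$, including $S'=\emptyset$.

\medskip\noindent\textbf{Case 1) $M_0\ge\sqrt M$.} Let $S$ be a single edge. Then $R(S)=r!\,M_0\to\infty$, and the only proper subset is $\emptyset$.

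\medskip\noindent\textbf{Case 2) $M_0<\sqrt M$.} For large $n$ we have $M>1$, so $M=M_{j,D}$ for some $1\le j\le r-1$. Let $S=\Sun_{j,D}$, which has $v=j+D(r-j)$ vertices.

Sum $\prod_{e\in S}w_{\varphi(e)}$ over all maps $\varphi:\V(S)\to[n]$ that are injective on each edge. The result is
\[
j!\,\big((r-j)!\big)^D\sum_{|J|=j}\deg(J)^D=j!\,\big((r-j)!\big)^D\,n^{v/2}M .
\]
A non-injective map of this kind is an injection on a quotient of $S$. The quotient is connected, has $D$ edges counted with multiplicity, and has at most $v-1$ vertices. There are $O(1)$ quotients, so by Corollary~\ref{cor:shapes} the non-injective maps contribute $O(n^{(v-1)/2}M)$. Therefore $R(S)\gtrsim M$ for large $n$.

Every nonempty $S'\subsetneq S$ is a sunflower $\Sun_{j,t}$ with $t\le D-1$. Counting maps in the same way gives $R(S')\lesssim M_{j,t}$. By \eqref{eq:holder} and $M_0<\sqrt M$,
\[
R(S')\lesssim M^{\,1-\frac{D-t}{2(D-1)}}=o(M).
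\]
Also $R(\emptyset)=1=o(M)$. This completes the proof.
\end{proof}

\section{Future Directions}

\paragraph{1. The logarithmic factors.}
The edge count succeeds as soon as $\kappa_0\to\infty$. On the other hand, a planted clique on $\log\log n$ vertices in $\mathbb G(n,1/2)$ has $\Lambda(n)\to\infty$ and is undetectable by Corollary~\ref{cor:dense}. So the gap in Theorem~\ref{thm:main} cannot be closed using $\Lambda$ alone. Is there an explicit parameter that is accurate to a constant factor at every degree? We also do not know whether part 1 of that theorem can be strengthened to strong separation by a polynomial of degree $s\cdot\mathrm{polylog}(n)$.

\paragraph{2. Unbounded ratios.}
When $p/q\to\infty$, counts of dense shapes can succeed where all scan-sum tests of bounded size fail. This happens in the log-density regime \cite{DMW23}. An explicit tradeoff for arbitrary patterns in that regime would need further parameters.

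\paragraph{3. Signed patterns.}
For signed weights, cancellations make our lower bound lossy, and spectral methods such as those of \cite{WEM19} become relevant. It would be interesting to find an analogue of $\Lambda$ that covers tensor PCA.

\appendix

\section{Library of Examples}\label{app:examples}

In all examples $w=\sqrt\lambda\,\mathbf 1_H$. One may take $q=1/2$ and $K=2$, which allows any $\lambda\le1$. We say that \emph{scale $s$ fails} if no polynomial of vertex-degree at most $s$ weakly separates $\PP$ and $\QQ$. We say that \emph{scale $s$ succeeds} if a scan-sum test with $|A|\le s$ has vanishing error. Implicit constants may depend on the fixed exponents in each example.

\begin{proposition}[Planted Dense Subhypergraphs]\label{ex:dense}
Let $H$ be complete on $k\ge r$ vertices. Suppose that $\lambda\to0$ and $\lambda(k^2/n)^r\to0$. For $s\ge r$, scale $s$ fails if $\lambda\min(s,k)^{r-1}\to0$, and succeeds if $\lambda\min(s,k)^{r-1}\ge C\log n$ for a sufficiently large constant $C$.
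\end{proposition}

\begin{proof}
Let $y=k^2/n$. Then $\kappa_0\asymp\lambda y^r$, and $\kappa_j(s)\asymp\lambda\min(s,k)^{j-1}y^{r-j}$ for $1\le j\le r$. The latter expression is geometric in $j$, so it is largest at $j=1$ or $j=r$. Since $\lambda y^{r-1}\le\max(\lambda,\lambda y^r)\to0$, we get
\[
\Lambda(s)\asymp\lambda\min(s,k)^{r-1}+o(1).
\]
Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{proposition}[Every Type of Test Is Needed]\label{ex:types}
For each $0\le j\le r$, there is a pattern with $\kappa_j(n)\gtrsim\log^2n$ and $\kappa_i(n)\to0$ for all $i\ne j$. If $j\ge2$, then for any fixed $\gamma\in(0,1/2)$ the pattern can be chosen so that scale $\lceil n^\gamma\rceil$ succeeds and scale $n^\gamma/\log^3n$ fails.
\end{proposition}

\begin{proof}
For $j=0$, let $H$ be complete on $[n]$ and $\lambda=n^{-r}\log^2n$. Then $\kappa_0\asymp\log^2n$, while $\kappa_i(n)\lesssim n^{-1}\log^2n$ for $i\ge1$.

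For $j\ge1$, fix a set $C$ of size $a=\lceil n^\gamma\rceil$. Let $H$ consist of all edges that meet $C$ in exactly $j$ vertices, and let $\lambda=n^{j-r}a^{1-j}\log^2n$. Consider sets $J$ with $i_1\le j$ vertices in $C$ and $i_2\le r-j$ vertices outside $C$; all other sets have degree zero. For such $J$,
\[
\frac{\deg(J)^2}{N_{|J|}}\asymp\lambda\Big(\frac{a^2}n\Big)^{j-i_1}n^{r-j-i_2}.
\]
We bound their contribution to \eqref{eq:kappa} in three cases.
\begin{itemize}
\item If $i_2\ge1$, then $A$ contains at most $|A|a^{i_1}n^{i_2-1}$ such sets. They contribute $O((a/n)\log^2n)$.
\item If $i_2=0$ and $i_1<j$, then $A$ contains at most $|A|_+a^{\max(i_1-1,0)}$ such sets. They contribute $O((a^2/n)\log^2n)$.
\item If $(i_1,i_2)=(j,0)$, they contribute $O((s/a)^{j-1}\log^2n)$. For $A=C$, they contribute $\Theta(\log^2n)$.
\end{itemize}
The first two contributions tend to zero. The claims follow from Theorem~\ref{thm:main}.
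\end{proof}

\begin{proposition}[Every Sunflower Is Needed]\label{ex:sun}
Let $D\ge r$. For each of the $r$ statistics in Theorem~\ref{thm:sun}, there is a pattern for which that statistic strongly separates $\PP$ and $\QQ$ and none of the others does.
\end{proposition}

\begin{proof}
Fix $0\le j\le r-1$ and a set $J_0$ of size $j$. Let $H$ consist of all edges containing $J_0$, and choose $\lambda$ so that $x(J_0)=n^{j/(2D)}\log n$. Then $\lambda\to0$, because $j/D<r-j$.

Consider the sets $J$ with $i_1$ vertices in $J_0$ and $i_2\le r-j$ vertices outside, and put $\ell=j-i_1+i_2$. There are $\Theta(n^{i_2})$ of them, and each has $x(J)\asymp x(J_0)n^{-\ell/2}$. Their contribution to $M_{i_1+i_2,D}$ is therefore of order $n^{-(D-1)\ell/2}\log^Dn$. This tends to zero unless $J=J_0$.

If $j=0$, then $M_0=\log n$ and every $M_{i,D}\to0$ for $1\le i\le r-1$. If $j\ge1$, then $M_{j,D}\to\infty$, while $M_0\to0$ and $M_{i,D}\to0$ for $i\neq j$.

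We have $R(\text{edge})=r!M_0$ and $R(\Sun_{i,D})\lesssim M_{i,D}$. The variance of $\SC_S$ under $\QQ$ is of order $n^{|\V(S)|}$. So every statistic other than the intended one has a mean shift much smaller than its standard deviation under $\QQ$. By Theorem~\ref{thm:sun}, the intended one strongly separates.
\end{proof}

\begin{proposition}[Known and Unknown Random Patterns]\label{ex:known}
Fix $0<2\gamma<\beta<1/2$, and let $k=\lceil n^\beta\rceil$ and $\rho=n^{-\gamma}$. Plant $H\sim\mathbb G(k,\rho)$ in $\mathbb G(n,1/2)$ with $p=1$.
\begin{enumerate}
\item If $H$ is given to the tester, then with high probability over $H$, scale $\rho^{-1}$ fails and scale $O(\rho^{-1}\log n)$ succeeds.
\item If $H$ is not given to the tester, then scale $\rho^{-2}$ fails and scale $O(\rho^{-2}\log n)$ succeeds.
\end{enumerate}
\end{proposition}

\begin{proof}
In both cases $\kappa_0$ and $\kappa_1$ are $O(n^{2\beta-1})$, so Corollary~\ref{cor:dense} applies.

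In the first case $\lambda=1$. Let $t=\log n/\sqrt{\log\log n}$. By a union bound, the probability that some set of $a\le\rho^{-1}$ vertices spans at least $ta$ edges of $H$ is at most
\[
\sum_{a\ge1}\big(n(2/t)^t\big)^a=o(1).
\]
Hence $\mu_H(\rho^{-1})=o(\log n)$ with high probability. Also, with high probability $H$ has at least $\frac\rho2\binom k2$ edges. Averaging over vertex sets of size $s\le k$ then gives $\mu_H(s)\ge\rho(s-1)/4$.

In the second case, averaging over $H$ gives the pattern in which a clique on $k$ vertices is planted with $p=(1+\rho)/2$. There $\lambda=\rho^2$, and $\lambda\mu(s)=\rho^2(s-1)/2$ for $s\le k$.
\end{proof}

\end{document}
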